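\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ent}{\mathbb H}

\title{A polynomial gap above the minimum size\\ of a friendship hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gunderson, Morrison and Semeraro proved that a friendship $r$-hypergraph on $n$ vertices has at least $\frac{r+1}{r}\binom{n-1}{r-1}$ edges, with equality exactly for the universal ones. They asked how much larger a non-universal one must be. The gap known so far did not grow with $n$. We prove a gap of $\Omega_r(n^{(r+1)/2})$ for every $r\ge3$. For $r=3$ we prove that a non-universal friendship hypergraph has at least $(\frac43-o(1))n^2$ edges, which is twice the previous bound. We also improve their explicit upper bound.
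\end{abstract}

\section{Introduction}

Let $\cH$ be an $r$-uniform hypergraph on a set $V$ of $n\ge r+1$ vertices, where $r\ge3$. We identify $\cH$ with its edge set, and write $R+v$ for $R\cup\{v\}$ and $R-v$ for $R\setminus\{v\}$. A vertex $x\notin R$ is a \emph{friend} of an $r$-set $R$ if $R-v+x\in\cH$ for every $v\in R$. We call $\cH$ a \emph{friendship $r$-hypergraph} if every $r$-set has exactly one friend. This analogue of the friendship graphs of Erd\H os, R\'enyi and S\'os \cite{ERS} was introduced by S\'os \cite{Sos} for $r=3$, and by J\o rgensen and Sillasen \cite{JS} in general.

A friendship hypergraph is \emph{universal} if it consists of all $r$-sets through one vertex together with a Steiner system $S(r-1,r,n-1)$ on the other vertices. Hartke and Vandenbussche \cite{HV} found the first non-universal examples. J\o rgensen and Sillasen \cite{JS} found an infinite non-universal family for $r=3$, with $\Theta(n^{\log_26})$ edges, and an example for $r=4$.

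\subsection*{Previous results}

Li and van Rees \cite{LvR} for $r=3$, and Gunderson, Morrison and Semeraro \cite[Theorem 1]{GMS} for all $r\ge 3$, proved that
\begin{equation}\label{eq:old}
|\cH|\ge\frac{r+1}{r}\binom{n-1}{r-1},\qquad\text{with equality if and only if $\cH$ is universal.}
\end{equation}
It follows that a non-universal friendship hypergraph has at least $r+1$ more edges than a universal one of the same order. The first open question in \cite[Section 4]{GMS} asks how much larger it must be. We know of no later improvement.

For upper bounds, put $k=n-r+1$, and let $d=r|\cH|/\binom n{r-1}$ be the average number of edges through an $(r-1)$-set. Theorem 2 of \cite{GMS}, which improves a bound of Li, van Rees, Seo and Singhi \cite{LRSS}, can be written as
\begin{equation}\label{eq:oldup}
k-d\ge\frac{2(k-2)}r\,\rho_r,\qquad\text{where }\rho_r=\frac{\lceil2(r+1)/3\rceil}{r+1}.
\end{equation}
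Allen observed that the hypergraph removal lemma gives $|\cH|=o(n^r)$ for fixed $r$; see \cite{GMS}.

\subsection*{New results}

\begin{thm}\label{thm:gap}
For every $r\ge3$ there is $c_r>0$ such that every non-universal friendship $r$-hypergraph on $n$ vertices satisfies
\[
|\cH|\ge\frac{r+1}{r}\binom{n-1}{r-1}+c_r\,n^{(r+1)/2}.
\]
\end{thm}

For $r=3$ the bound \eqref{eq:old} is $(\frac23+o(1))n^2$, so the gap has the same order as the main term. In this case we show that the leading constant at least doubles.

\begin{thm}\label{thm:three}
Every non-universal friendship $3$-hypergraph on $n$ vertices has at least $(\frac43-o(1))n^2$ edges.
\end{thm}

The same set-up gives a short proof of a better explicit upper bound.

\begin{thm}\label{thm:up}
Every friendship $r$-hypergraph satisfies
\[
k-d\ge\frac{2(k-2)}r\cdot\frac d{d+1}.
\]
In particular, $|\cH|\le(1-\frac2r)\binom nr+\frac{10}{3r}\binom n{r-1}$.
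\end{thm}

The displayed inequality is strictly stronger than \eqref{eq:oldup} whenever $n\ge r+5$. For example, for $r=3$ and $n=16$ it lowers the bound from $320$ edges to $280$. For fixed $r$ and very large $n$, Allen's bound remains stronger than both.

Theorem \ref{thm:gap} is proved by an entropy argument, which shows that one missing edge at a vertex forces many edges avoiding that vertex. For Theorem \ref{thm:three} we determine the structure of a counterexample, first approximately and then exactly. It must have two vertex classes, each strictly smaller than the other. We do not claim that either lower bound is sharp.

Besides \eqref{eq:old}, basic properties of Shannon entropy, and the theorems of Ramsey and Tur\'an, we use two standard results.
\begin{itemize}
\item The Loomis--Whitney inequality \cite{LW}: if each of the $r$ projections of $Z\subseteq V^r$ that forget one coordinate has size at most $z$, then $|Z|\le z^{r/(r-1)}$.
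\item The triangle removal lemma \cite{RS}: an $n$-vertex graph with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges.
\end{itemize}

\section{Preliminaries}

From now on $\cH$ is a friendship $r$-hypergraph, and $f(R)$ is the friend of $R$. A \emph{block} is an $(r+1)$-set all of whose $r$-subsets are edges. As noted in \cite{JS}, each edge $E$ lies in exactly one block, namely $E+f(E)$. Thus $|\cH|=(r+1)m$, where $m$ is the number of blocks.

For an $(r-1)$-set $B$ let $N(B)=\{v\notin B:B+v\in\cH\}$. The blocks through $B$ partition $N(B)$ into pairs. For a vertex $x$ let
\[
L_x=\{B:x\in N(B)\},\qquad \deg(x)=|L_x|,\qquad \cD_x=\binom{V-x}{r-1}\setminus L_x.
\]
If $\cD_x=\emptyset$, then for each $(r-1)$-set $B\subseteq V-x$ the friends of $B+x$ are exactly the vertices of $N(B)-x$. The edges avoiding $x$ then form a Steiner system, and $\cH$ is universal. So in a non-universal hypergraph $\cD_x\ne\emptyset$ for every $x$.

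Define the \emph{excess} $g=rm-\binom{n-1}{r-1}$, so that
\[
|\cH|=\frac{r+1}r\left(\binom{n-1}{r-1}+g\right).
\]
Let $M_x$ be the number of blocks avoiding $x$. Since $\deg(x)=r(m-M_x)$, we have
\begin{equation}\label{eq:g}
g=rM_x-|\cD_x|\qquad\text{for every vertex }x.
\end{equation}

For a block $q$ avoiding $x$, let $G_x(q)$ be the graph on $q$ in which $uw$ is an edge when $q-u-w\in\cD_x$. Its complement is used in \cite{GMS}, and the next lemma restates ideas from Sections 2 and 3 of that paper. A \emph{leaf} is a vertex of degree one.

\begin{lem}\label{lem:leaf}
The graphs $G_x(q)$ have no isolated vertices. For fixed $x$, their total number of leaves is $|\cD_x|$.
\end{lem}

\begin{proof}
If $u$ were isolated, both $u$ and $x$ would be friends of $q-u$.

Let $u$ be a leaf with neighbour $w$, and put $B=q-u-w\in\cD_x$. Then $B+w\in\cH$, and $B-b+w=q-u-b\in L_x$ for all $b\in B$. So $w=f(B+x)$ and $u=f(B+w)$, and $B$ determines $(q,u)$. Conversely, given $B\in\cD_x$, define $w$ and $u$ by these formulas. Then $u\ne x$ because $B+x\notin\cH$. The set $q=B+w+u$ is a block, and $u$ is a leaf of $G_x(q)$ with neighbour $w$.
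\end{proof}

\section{Proof of Theorem \ref{thm:gap}}

In this section implied constants depend only on $r$.

\begin{prop}\label{prop:ent}
There is $c=c(r)>0$ such that, if $n\ge2r$ and $\cD_x\ne\emptyset$, then
\[
\text{\rm(a)}\quad M_x\ge c\,n\,|\cD_x|^{1-1/(r-1)},\qquad\qquad
\text{\rm(b)}\quad M_x\ge c\,n^{(r+1)/2}.
\]
\end{prop}

\begin{proof}
Put $\lambda=\log n$ and $\delta=\log|\cD_x|$, and write $\Ent$ for entropy. We construct a random block avoiding $x$ and bound its entropy from below.

\medskip\noindent\emph{The random block.}
Fix an ordering of each member of $\cD_x$. Consider the $|\cD_x|(n-r)$ tuples $(v_1,\dots,v_{r-1},a)$ in which $(v_1,\dots,v_{r-1})$ is one of these ordered sets and $a\notin\{x,v_1,\dots,v_{r-1}\}$. For each tuple let $t=f(\{v_1,\dots,v_{r-1},a\})$. Then $t\ne x$, since $\{v_1,\dots,v_{r-1}\}\in\cD_x$. For $1\le i\le r-1$ put
\[
E_i=\bigl((v_j)_{j\ne i},\,a,\,t\bigr),\qquad s_i=f(E_i),\qquad q_i=(E_i,s_i).
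\]
Thus $E_i$ is an ordered edge avoiding $x$, and $q_i$ is an ordered block.

The \emph{pattern} of a tuple records, for each $i$, whether $s_i=x$. If $s_i\neq x$, it also records $G_x(q_i)$ as a graph on the coordinate positions of $q_i$. There are $O(1)$ patterns. Choose a tuple uniformly at random among those with a most common pattern. Then
\begin{equation}\label{eq:start}
\Ent(v_1,\dots,v_{r-1},a)\ge\delta+\lambda-O(1),\qquad\text{and hence}\qquad \Ent(a)\ge\lambda-O(1).
\end{equation}

Let $\theta_i=\Ent(v_i\mid E_i)$ and $\theta=\min_i\theta_i$. We claim that the minimum is attained at an index $i$ with $s_i\ne x$. Suppose that $s_j=x$ for some $j$, and take any $i\ne j$; this is possible as $r\ge3$. Then
\[
v_i=f(E_j-v_i+x)=f(E_i-v_j+x).
\]
So $E_i$ determines $v_i$, and $\theta_i=0$. Also $s_i\ne x$, since otherwise the last expression would equal $v_j$. This proves the claim.

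Relabel so that $\theta_1=\theta$ and $s:=s_1\ne x$. Put
\[
q=q_1=(v_2,\dots,v_{r-1},a,t,s),
\]
and let $G$ be the graph $G_x(q)$ on the coordinate positions, which is not random. The block $q$ avoids $x$, so $\log M_x\ge\Ent(q)-O(1)$. Since $s$ is determined by $E_1$, and $t$ by the original tuple,
\begin{equation}\label{eq:q}
\Ent(q)=\Ent(E_1)=\Ent(v_1,\dots,v_{r-1},a)-\theta\ge\delta+\lambda-\theta-O(1).
\end{equation}
Moreover,
\[
(r-1)\theta\le\sum_{i}\theta_i\le\sum_i\Ent(v_i\mid v_1,\dots,v_{i-1})=\Ent(v_1,\dots,v_{r-1})\le\delta.
\]
Together with \eqref{eq:q}, this proves (a).

\medskip\noindent\emph{A tree inequality.}
For a set $I$ of coordinates of $q$, let $h(I)=\Ent(q)-\Ent(q\setminus I)$ be their entropy conditional on the other coordinates. The function $h$ is increasing, and submodularity of entropy gives
\[
h(I\cup J)+h(I\cap J)\ge h(I)+h(J).
\]
Also $h$ vanishes on singletons, because any $r$ vertices of a block determine the last one. Adding one leaf at a time, we obtain
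\begin{equation}\label{eq:tree}
h(I)\ge\sum_{e\in E(T)}h(e)\qquad\text{for every tree $T$ with vertex set $I$.}
\end{equation}

We have two estimates for pairs. If $e\in E(G)$, then $q\setminus e$ is an ordering of a member of $\cD_x$, so it has entropy at most $\delta+O(1)$. By \eqref{eq:q},
\begin{equation}\label{eq:w1}
h(e)\ge\lambda-\theta-O(1)\qquad(e\in E(G)).
\end{equation}
For $2\le j\le r-1$, all coordinates of $E_1-v_j$ occur in $E_j$. Hence
\begin{equation}\label{eq:w2}
h(\{s,v_j\})=\Ent(v_j\mid E_1-v_j)\ge\theta_j\ge\theta.
\end{equation}
Let $T_0$ be the star formed by these $r-2$ pairs $\{s,v_j\}$.

\medskip\noindent\emph{Choosing the tree.}
Let $U=V(T_0)+t$ be the set of the $r$ coordinates other than $a$. Then $\Ent(q)=\Ent(a)+h(U)$. By \eqref{eq:start}, part (b) will follow from
\begin{equation}\label{eq:goal}
h(U)\ge\tfrac{r-1}2\lambda-O(1).
\end{equation}

Suppose first that $G$ has a leaf. By Lemma \ref{lem:leaf}, $q$ ranges over orderings of at most $|\cD_x|$ blocks. So $\Ent(q)\le\delta+O(1)$, and \eqref{eq:q} gives $\theta\ge\lambda-O(1)$. Applying \eqref{eq:tree} and \eqref{eq:w2} to $T_0$ gives $h(U)\ge(r-2)\lambda-O(1)$. This implies \eqref{eq:goal}, as $r\ge3$.

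Otherwise $G$ has minimum degree at least two, so $G[U]$ has no isolated vertex. If $\theta\ge\lambda/2$, add to $T_0$ an edge of $G[U]$ at $t$. By \eqref{eq:tree}--\eqref{eq:w2},
\[
h(U)\ge(r-2)\theta+(\lambda-\theta)-O(1)=\lambda+(r-3)\theta-O(1),
\]
which gives \eqref{eq:goal}.

If $\theta<\lambda/2$, take a spanning tree of each component of $G[U]$. There are at most $r/2$ components, so this forest has $p\ge r/2$ edges. The graph $G[U]\cup T_0$ is connected, so the forest extends to a tree on $U$ using edges of $T_0$. Hence
\[
h(U)\ge p(\lambda-\theta)+(r-1-p)\theta-O(1)
=\tfrac{r-1}2\lambda+(2p-r+1)\bigl(\tfrac\lambda2-\theta\bigr)-O(1),
\]
and again \eqref{eq:goal} holds.
\end{proof}

To use \eqref{eq:g}, we need a vertex $x$ for which $\cD_x$ is small.

\begin{lem}\label{lem:stab}
For every $\eta>0$ there is $\gamma>0$ such that, if $n$ is large and $g\le\gamma n^{r-1}$, then some vertex $x$ has $|\cD_x|\le\eta n^{r-1}$.
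\end{lem}

\begin{proof}
We may take $\gamma\le1$. Put $p_v=(r-1)!\deg(v)/n^{r-1}$, and choose $x$ to maximise $p_x$. Put $\beta=r!\,m/n^{r-1}$. Then $\beta\le1+(r-1)!\gamma$ and $\sum_vp_v=(r+1)\beta$. By Loomis--Whitney, at most $p_v^{r/(r-1)}n^r$ ordered $r$-sets have friend $v$. Hence
\[
\sum_vp_v^{r/(r-1)}\ge1-o(1).
\]
Let $S=\{v:p_v\ge n^{-1/3}\}$, so that $|S|=O(n^{1/3})$. The vertices outside $S$ contribute $o(1)$ to the last sum.

A vertex $v$ lies in $\deg(v)/r$ blocks, and two vertices lie together in at most $n^{r-2}$ blocks. Therefore $\sum_{v\in S}\deg(v)/r\le m+|S|^2n^{r-2}$, which gives $\sum_{v\in S}p_v\le\beta+o(1)$. It follows that $p_x^{1/(r-1)}\beta\ge1-o(1)$. So $p_x\ge1-\eta$ if $\gamma$ is small and $n$ is large. Finally, $|\cD_x|\le(1-p_x)n^{r-1}/(r-1)!\le\eta n^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We must show that $g=\Omega(n^{(r+1)/2})$. By \eqref{eq:old}, $g$ is a positive integer, so we may assume that $n$ is large. Take $c$ from Proposition \ref{prop:ent}, and apply Lemma \ref{lem:stab} with $\eta=c^{r-1}$. If $g>\gamma n^{r-1}$ we are done, since $r-1\ge(r+1)/2$.

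Otherwise some $x$ has $0<|\cD_x|\le(cn)^{r-1}$. Part (a) of the proposition gives $M_x\ge|\cD_x|$. By \eqref{eq:g} and part (b),
\[
g\ge(r-1)M_x\ge(r-1)c\,n^{(r+1)/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

Let $r=3$, and suppose that the theorem fails. Then there are $\varepsilon>0$ and a sequence of non-universal friendship $3$-hypergraphs with $n\to\infty$ and
\[
m\le(\tfrac13-\varepsilon)n^2.
\]
In particular, $\sum_v\deg(v)=12m\le4n^2$. Asymptotic notation refers to this sequence. We pass to subsequences freely and always take $n$ large. ``Almost all'' vertices, pairs or triples means all but $o(n)$, $o(n^2)$ or $o(n^3)$ of them, respectively.

Each link $L_s$ is now a graph, and its triangles are the triples with friend $s$. For $u\ne s$ put $D_s(u)=\{v:uv\in\cD_s\}$. For distinct $s,u,v$, the friendship property says that
\begin{equation}\label{eq:U}
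\text{exactly one $t\in N(uv)$ has $ut,vt\in L_s$.}
\end{equation}
In particular,
\begin{equation}\label{eq:U2}
|N(uv)|\le|D_s(u)|+|D_s(v)|+2.
\end{equation}

\subsection{Approximate structure}

A \emph{frame} consists of a set $S\subseteq V$ with $|S|\le\log n$, and a map $\sigma$ from $W=V\setminus S$ to $S$, with the following two properties. Here and below $D(a)=D_{\sigma(a)}(a)$.
\begin{itemize}
\item[(F1)] $\max_{v\in W}\deg(v)=o(n^2)$.
\item[(F2)] $\sum_{a\in W}|D(a)|=o(n^2)$.
\end{itemize}
The sets $\sigma^{-1}(s)$ are the \emph{classes} of the frame.

\begin{lem}\label{lem:frame}
Along a subsequence, a frame exists.
\end{lem}

\begin{proof}
List the vertices as $x_1,x_2,\dots$ in non-increasing order of degree. Pass to a subsequence on which $\deg(x_i)/n^2$ has a limit $\alpha_i$ for every fixed $i$. Then $\sum_i\alpha_i\le4$. Let $\ell=\ell(n)\le\log n$ tend to infinity so slowly that
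\[
\sum_{i\le\ell}\bigl|\deg(x_i)/n^2-\alpha_i\bigr|\to0.
\]
Put $S=\{x_1,\dots,x_\ell\}$. For $a\in W$, let $\sigma(a)$ be a vertex $s\in S$ maximising $|N(sa)|$.

Degrees in $W$ are at most $4n^2/\ell$, which gives (F1). A graph with $e$ edges has at most $e^{3/2}$ triangles. So the number of triples with friend in $W$ is at most $\sum_{v\in W}\deg(v)^{3/2}=o(n^3)$.

To prove (F2), fix a small $\eta>0$ and choose $K$ with $\sum_{i>K}\alpha_i<\eta^2$. All but at most $2\eta n$ vertices $a\in W$ satisfy
\begin{equation}\label{eq:tail}
\sum_{K<i\le\ell}|N(x_ia)|\le\eta n.
\end{equation}
Let $U$ be the set of $a\in W$ that satisfy \eqref{eq:tail} and have $|N(sa)|<(1-3\eta)n$ for all $s\in S$.

Call a pair $ab$ \emph{good} if $f(abc)\in W$ for at most $\eta n$ vertices $c$. Almost all pairs are good. If $ab\subseteq U$ is good, then $N(ab)$ contains at least two of $x_1,\dots,x_K$. Indeed, $f(abc)=x_i$ implies $x_i\in N(ab)$ and $c\in N(x_ia)$, so otherwise we would have $n-2\le(1-3\eta)n+\eta n+\eta n$. Colour each good pair in $U$ by a set of two such vertices.

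Suppose that $|U|\ge\eta n$ for arbitrarily large $n$. By Tur\'an's theorem, $U$ then contains arbitrarily large sets in which all pairs are good. By Ramsey's theorem there is a monochromatic triangle. This triple has two friends, a contradiction. So $|U|<\eta n$, and therefore $\sum_a|D(a)|\le6\eta n^2$ for large $n$. As $\eta$ was arbitrary, (F2) follows.
\end{proof}

Given a frame, call a pair $ab\subseteq W$ \emph{plain} if $\sigma(a)=\sigma(b)\in N(ab)$. Call it \emph{simple} if it is plain and $|N(ab)|=2$. For a simple pair we write $s=\sigma(a)$ and $N(ab)=\{s,c\}$. Then $\{a,b,c,s\}$ is a block, so $b=f(sac)$. Thus
\begin{equation}\label{eq:inj}
\text{the map $(a,b)\mapsto(a,c)$ is injective on ordered simple pairs.}
\end{equation}
If $v\in D(a)$, then $v$ lies outside this block and $f(abv)\ne s$, so $f(abv)=c$. Thus
\begin{equation}\label{eq:simple}
D(a)\subseteq N(ac)\cap N(bc).
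\end{equation}

\begin{lem}\label{lem:clean}
In any frame, only $o(n^2)$ ordered simple pairs $(a,b)$ have $D(a)\not\subseteq S$.
\end{lem}

\begin{proof}
For each $a$ with $D(a)\not\subseteq S$, fix $v_a\in D(a)\cap W$. Fix $\eta>0$, and let $T$ be the set of vertices lying in at least $\eta n$ simple pairs. Every class meeting $T$ has size at least $\eta n$, so $|\sigma(T)|\le1/\eta$.

At most $2\eta n^2$ ordered simple pairs have an end outside $T$. By \eqref{eq:inj}, at most $n|S|$ have $c\in S$. Consider the remaining ordered simple pairs $(a,b)$ for which $v=v_a$ is defined. By \eqref{eq:simple}, $vac$ and $vbc$ are edges. Each of these pairs is of at least one of the following kinds.
\begin{enumerate}
\item $a\in D(c)$. There are $o(n^2)$ such pairs, by \eqref{eq:inj} and (F2).
\item $v\in D(b)$. Applying \eqref{eq:inj} and \eqref{eq:simple} to the simple pairs at $b$ gives $|N(vb)|\ge\eta n$. So for each $a$ there are at most $2\deg(v)/(\eta n)$ choices of $b$. By (F1) there are $o(n^2)$ such pairs.
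\item $v\notin D(b)$ and $v\in D(c)$. Now $svb$, $scb$ and $vcb$ are edges, so $b=f(svc)$. Also $a=f(sbc)$, so $(s,v,c)$ determines $(a,b)$. There are at most $1/\eta$ choices of $s$, and $o(n^2)$ choices of $(v,c)$ by (F2).
\item $a,v\notin D(c)$. Now $c$ is the friend of $\{\sigma(c),a,v\}$. For each $a$ this leaves at most $|S|$ choices of $c$, and hence of $b$.
\end{enumerate}
The total is at most $2\eta n^2+o(n^2)$, and $\eta$ was arbitrary.
\end{proof}

The next lemma is where the constant $\frac43$ enters.

\begin{lem}\label{lem:P}
In any frame there are $x\in S$ and $P\subseteq\sigma^{-1}(x)$, with $|P|=\Omega(n)$, such that $D(a)\subseteq S$ and $|D(a)|\le1$ for all $a\in P$.
\end{lem}

\begin{proof}
Let $m_1$ and $m_0$ count the blocks that meet and avoid $S$, respectively. For a pair $ab\subseteq W$ put $\mu(ab)=|N(ab)\cap S|$. Let $n_1$ and $n_3$ count the pairs with $\mu=1$ and $\mu\ge3$, respectively, and let $n_*$ count the simple pairs.

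By (F2), almost all pairs $ab$ have $\sigma(a),\sigma(b)\in N(ab)$. Such a pair has $\mu\ge1$, and is plain if $\mu=1$. A block contains at most three edges with exactly one vertex in $S$. Hence
\begin{equation}\label{eq:m1}
3m_1\ge\sum_{ab\subseteq W}\mu(ab)\ge n^2-n_1+n_3-o(n^2).
\end{equation}

Suppose that a block $q\subseteq W$ contains two intersecting plain pairs $ab$ and $ab'$, and put $s=\sigma(b)$. Then $a=f(sbb')$. Also $b'\in D(b)$, since otherwise $s$ would be a friend of $abb'$, whose friend lies in $q$. The pair $(b,b')$ determines $s$, $a$ and $q$, so by (F2) there are $o(n^2)$ such blocks. Every other block in $W$ contains at most two plain pairs. A plain pair with $\mu=1$ is either simple or lies in a block avoiding $S$. Therefore
\[
n_1\le n_*+2m_0+o(n^2).
\]
Combining this with \eqref{eq:m1} and $3(m_0+m_1)\le(1-3\varepsilon)n^2$ gives
\[
n_*\ge n_3+3\varepsilon n^2-o(n^2).
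\]

By Lemma \ref{lem:clean} and \eqref{eq:inj}, all but $o(n^2)$ of the $2n_*$ ordered simple pairs $(a,b)$ have $D(a)\subseteq S$ and $c\in W$. If in addition $|D(a)|\ge2$, then $\mu(ac)\ge3$, because $N(ac)\supseteq D(a)+s$. By \eqref{eq:inj}, this happens at most $2n_3$ times.

So at least $4\varepsilon n^2$ ordered simple pairs have $D(a)\subseteq S$ and $|D(a)|\le1$. At least $2\varepsilon n$ vertices $a$ are each the first vertex of at least $2\varepsilon n$ of these pairs. Such vertices lie in classes of size at least $2\varepsilon n$, and there are at most $1/(2\varepsilon)$ such classes. One class therefore contains $\Omega(n)$ of them.
\end{proof}

\begin{lem}\label{lem:two}
Along a subsequence, there is a frame with $|S|\le2$ in which every class has size $\Omega(n)$.
\end{lem}

\begin{proof}
Take any frame, and take $x$ and $P$ from Lemma \ref{lem:P}. Let $a\in P$ and $w\in W-a$, and put $t=\sigma(w)$. If $t\notin D(a)+x$ and $a\notin D(w)$, then $xat$, $xaw$ and $atw$ are edges. In that case $a=f(xtw)$ is determined by $w$. By (F2), all but $o(n^2)$ pairs $(a,w)\in P\times W$ therefore satisfy $\sigma(w)\in D(a)+x$.

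Averaging over $a\in P$ shows that at most two classes cover almost all vertices. Pass to a subsequence, and discard one of these classes if it has size $o(n)$. We obtain $S'\subseteq S$ with $|S'|\le2$, whose classes have size $\Omega(n)$ and cover almost all vertices.

A triple $abw$ from these classes has two vertices, say $a$ and $b$, in the same class. Its friend is $\sigma(a)$ unless $b\in D(a)$ or $w\in D(a)\cup D(b)$. So almost all triples have their friend in $S'$. Uniformly for $v\notin S'$, the graph $L_v$ thus has $o(n^3)$ triangles. The blocks through $v$ partition the edges of $L_v$ into triangles, so the triangle removal lemma gives $\deg(v)=o(n^2)$.

Hence $S'$ satisfies (F1). Assigning the $o(n)$ leftover vertices to its classes arbitrarily preserves (F2).
\end{proof}

\subsection{Exact structure}

Fix a frame as in Lemma \ref{lem:two}, and apply Lemma \ref{lem:P} to this frame to obtain $x\in S$. Put
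\[
A=\sigma^{-1}(x),\qquad X=\{v\in W:D_x(v)\subseteq S\}.
\]
Then $|X\cap A|=\Omega(n)$, and every pair in $W$ that meets $X$ belongs to $L_x$. By \eqref{eq:U},
\begin{equation}\label{eq:X1}
|N(ut)\cap X|\le1\qquad\text{for every pair }ut\subseteq W.
\end{equation}
If $t=f(uva)$, then $t\in N(uv)$ and $a\in N(ut)$. So \eqref{eq:X1} implies
\begin{equation}\label{eq:X2}
\bigl|\{a\in X\setminus\{u,v\}:f(uva)\in W\}\bigr|\le|N(uv)|\qquad\text{for every pair }uv\subseteq W.
\end{equation}

Suppose first that $S=\{x\}$. Every pair $uv\in\cD_x$ avoids $X$, and has $f(uva)\ne x$ for all $a\in X$. So $|N(uv)|\ge|X|$ by \eqref{eq:X2}. Such a pair exists because $\cH$ is not universal. By \eqref{eq:U2}, one of its ends $u$ has $|D_x(u)|\ge|X|/2-1$. Then $2\deg(u)\ge|D_x(u)|\,|X|=\Omega(n^2)$, contradicting (F1).

Hence $S=\{x,y\}$ with $y\ne x$. Put
\[
B=\sigma^{-1}(y),\qquad Y=\{v\in W:D_y(v)\subseteq S\}.
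\]
By (F2), almost all pairs meeting $A$ lie in $L_x$, and almost all pairs meeting $B$ lie in $L_y$. It follows that
\begin{equation}\label{eq:inside}
\text{$L_y$ has $o(n^2)$ edges inside $A$, and $L_x$ has $o(n^2)$ edges inside $B$.}
\end{equation}
Indeed, if the first statement failed, some triple $aa'b$ with $a,a'\in A$ and $b\in B$ would have both $x$ and $y$ as friends. The second statement is symmetric.

\medskip\noindent\textbf{Claim 1.}
\emph{Uniformly for $u\in W$, we have $uw\in L_x$ for almost all $w\in A$, and $uw\in L_x\cup L_y$ for almost all $w\in W$.}

\begin{proof}
Count the pairs $(a,w)\in(X\cap A)\times W$ with $t=f(uaw)\in W$. For such a pair $wt\in L_u$, and $(w,t)$ determines $a$ by \eqref{eq:X1}. So there are at most $2\deg(u)=o(n^2)$ of them.

If $uw\notin L_x\cup L_y$, then $(a,w)$ is counted for every $a\in X\cap A$. If $w\in A$ and $uw\notin L_x$, then $(a,w)$ is counted for every $a\in X\cap A$ with $aw\notin L_y$. The claim follows from $|X\cap A|=\Omega(n)$ and \eqref{eq:inside}.
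\end{proof}

By (F2), we can choose $B_0\subseteq B$ with $|B\setminus B_0|=o(n)$ and $\max_{b\in B_0}|D_y(b)|=o(n)$.

\medskip\noindent\textbf{Claim 2.}
\emph{Every pair in $W$ that meets $B_0$ lies in $L_x\cup L_y$.}

\begin{proof}
Call a pair in $W$ \emph{uncovered} if it lies in neither link. By \eqref{eq:X2}, an uncovered pair $uv$ has $|N(uv)|\ge|X|=\Omega(n)$. So by \eqref{eq:U2} with $s=y$, no pair inside $B_0$ is uncovered.

Suppose that $bv$ is uncovered, with $b\in B_0$. Claim 1 and \eqref{eq:U} with $s=x$ give $|N(bv)\cap A|=o(n)$. Hence all but $o(n)$ vertices $t\in N(bv)$ lie in $B_0$ and satisfy $bt\in L_y$. By \eqref{eq:U} with $s=y$, at most one of these has $vt\in L_y$. By Claim 1, all but $o(n)$ of them therefore have $vt\in L_x$.

The blocks through $bv$ partition $N(bv)$ into $\Omega(n)$ pairs. So there is a block $\{b,v,t,t'\}$ with
\[
t,t'\in B_0,\qquad bt,bt'\in L_y,\qquad vt,vt'\in L_x.
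\]
Since $f(btt')=v\ne y$, we have $tt'\notin L_y$. Since $f(vtt')=b\ne x$, we have $tt'\notin L_x$. Thus $tt'$ is an uncovered pair inside $B_0$, a contradiction.
\end{proof}

\noindent\textbf{Claim 3.} $|Y\cap B|=\Omega(n)$.

\begin{proof}
By Lemma \ref{lem:clean}, it suffices to show that almost all pairs in $B$ are simple. Almost all pairs in $B$ lie inside $B_0$ and belong to $L_y\setminus L_x$. Let $bb'$ be such a pair that is not simple. Then it lies in a block $\{b,b',t,t'\}\subseteq W$.

By \eqref{eq:U}, the four pairs $bt,b't,bt',b't'$ are not all in $L_x$. Say $bt\notin L_x$. By Claim 2, $bt\in L_y$, and so $b=f(yb't)$. Also $b't\notin L_y$, since $f(bb't)=t'\ne y$. Thus $bb'$ is determined by a pair $(b',t)$ with $t\in D(b')$. By (F2) there are $o(n^2)$ of these.
\end{proof}

The roles of $x$ and $y$ are now symmetric. So \eqref{eq:X2} and Claim 1 also hold with $(x,A,X)$ and $(y,B,Y)$ exchanged.

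\medskip\noindent\textbf{Claim 4.} \emph{The sets $X$ and $Y$ partition $W$.}

\begin{proof}
The two versions of Claim 1, together with \eqref{eq:U}, give $|N(uv)|=o(n)$ uniformly over all pairs $uv\subseteq W$.

Let $u\in W$. If $u\notin X$, choose $v\in D_x(u)\cap W$. By \eqref{eq:X2}, almost all $a\in X$ have $f(uva)=y$, and hence $ua\in L_y$. Symmetrically, if $u\notin Y$, then $ub\in L_x$ for almost all $b\in Y$.

So if $u$ lies in neither $X$ nor $Y$, there are distinct $a\in X-u$ and $b\in Y-u$ with $ua\in L_y$ and $ub\in L_x$. The same holds trivially if $u$ lies in both. The definitions of $X$ and $Y$ also give $ua,ab\in L_x$ and $ub,ab\in L_y$. Then $x$ and $y$ are both friends of $uab$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:three}]
All pairs between $X$ and $Y$ lie in $L_x\cap L_y$. Fix $b_0\in Y$. Any $a\in X$ with $xya\in\cH$ is a friend of $xyb_0$, so there is at most one such vertex. We may therefore choose $a\in X$ with $xya\notin\cH$.

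For $b\in Y$ put $\phi(b)=f(xab)$, so that $\{x,a,b,\phi(b)\}$ is a block. By the choice of $a$ we have $\phi(b)\ne y$. If $\phi(b)\in Y$, then every pair in $\{a,b,\phi(b)\}$ meets $Y$, so this triple has the friend $y$ as well as $x$. By Claim 4, therefore, $\phi(b)\in X-a$. The map $\phi$ is injective, because $b$ is the friend of $\{x,a,\phi(b)\}$. Hence
\[
|Y|\le|X|-1.
\]
By symmetry $|X|\le|Y|-1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:up}}

We follow the double count of \cite[Section 3]{GMS}, but use the exact number of leaves instead of a worst-case bound for each block. Put $Q=\binom n{r-1}$, and let $\Sigma$ be the sum of $2|E(G_x(q))|$ over all blocks $q$ and all vertices $x\notin q$.

An $(r-1)$-set $B$ lies in $|N(B)|/2$ blocks, and belongs to $\cD_x$ for $k-|N(B)|$ vertices $x$. By concavity,
\[
\Sigma=\sum_B|N(B)|\,\bigl(k-|N(B)|\bigr)\le Qd(k-d).
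\]
In total the graphs $G_x(q)$ have $(r+1)m(k-2)=Qd(k-2)/r$ vertices. By Lemma \ref{lem:leaf}, none of these is isolated, and exactly $\sum_x|\cD_x|=Q(k-d)$ are leaves. Hence
\[
\Sigma\ge\frac{2Qd(k-2)}r-Q(k-d).
\]
Comparing the two estimates gives $(d+1)(k-d)\ge2d(k-2)/r$, which is the first assertion.

If $d+1\ge\frac{r-2}r(k-2)$, this yields $k-d\ge\frac{2(k-2)}r-\frac2{r-2}$, and so
\[
d\le\Bigl(1-\frac2r\Bigr)k+\frac4r+\frac2{r-2}\le\Bigl(1-\frac2r\Bigr)k+\frac{10}3.
\]
If $d+1<\frac{r-2}r(k-2)$, the same bound on $d$ is immediate. Multiplying by $Q/r$ and using $kQ/r=\binom nr$ gives the second assertion. \qed

\medskip
Finally, we compare this with \eqref{eq:oldup}, which says that $d\le d_0:=2+(k-2)(1-2\rho_r/r)$. Let $n\ge r+5$, so that $k\ge6$. For $r=3$ we have $\rho_3=3/4$ and $d_0\ge4$. For $r\ge4$ we have $\rho_r\le4/5$ and $d_0>4$. In both cases $d_0/(d_0+1)>\rho_r$, so Theorem \ref{thm:up} excludes every $d\ge d_0$.

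\end{document}
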